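\documentclass[12pt, a4paper]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bN{{\mathbb N}}
\newcommand\bF{{\mathbb F}}
\newcommand\e{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\tr{{\mathrm{tr}}}
\newcommand\cT{{\mathcal T}}
\newcommand\cM{{\mathcal M}}
\newcommand\cC{{\mathcal C}}
\newcommand\cL{{\mathcal L}}
\newcommand\pto{\stackrel{\mathbb P}\rightarrow}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
\Large Bounded differences and Hanson--Wright inequalities for graph-dependent random variables.
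\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, up to a logarithmic factor, the best constant in the bounded differences inequality for random variables with a given dependency graph. It is governed by the treewidths of disjoint subgraphs. In particular, all Lipschitz functions of $p$ graph-dependent variables obey the weak law of large numbers if and only if the treewidth is $o(p)$. McDiarmid's inequality fails for 1-dependent fields on $\bZ^d$, $d\ge3$, where we find the exact order of the largest fluctuations. For quadratic forms, in contrast, we prove the Hanson--Wright inequality for every dependency graph, with the optimal dependence on the maximum degree.
\end{abstract}

\section{Introduction}

Concentration inequalities for locally dependent data are basic tools in probabilistic combinatorics, learning theory, and random matrix theory (see, e.g., \cite{J}, \cite{ZLWW}, \cite{Y}). Their usual setting is a random vector $\x=(X_i)_{i=1}^p$ together with a graph $G$ on $\{1,\dots,p\}$ such that disjoint groups of entries with no edge between them are independent. We study the deviations
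\[
f(\x)-\e f(\x)\qquad\text{and}\qquad \x^\top A\,\x-\e\,\x^\top A\,\x,
\]
where $f$ changes by at most one when a single coordinate is changed and $A$ is a real matrix. For independent entries, these are controlled by the inequalities of McDiarmid \cite{McD} and Hanson and Wright \cite{HW}, \cite{RV}. The problem is to find what becomes of the two inequalities for a general graph $G$.

For sums, the answer is known. By Janson's theorem \cite{J}, Hoeffding's inequality remains true with the variance proxy multiplied by $\Delta+1$, where $\Delta$ is the maximum degree of $G$. A Berry--Esseen bound with the same effective sample size $p/(\Delta+1)$ was recently proved in \cite{Jan}. The method of \cite{J} extends to functions that decompose along independent sets of $G$ (see \cite{UAG}, \cite{Zh}). For general $f$, the closest results known to us are those of \cite{ZLWW} and \cite{Zh}. They establish McDiarmid's inequality when $G$ is a forest and treat other graphs by merging vertices until a forest is obtained. The resulting variance proxy, called the forest complexity, can be of order $p^2$ even for bounded $\Delta$. These are upper bounds only. They leave open whether a proxy $C(\Delta)p$ is possible and, if it is not, which parameter of $G$ is responsible.

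For quadratic forms, variance bounds were obtained in \cite{BVZ} for independent blocks, and by Yaskov \cite{Y} for graphs admitting a covering by balls with bounded overlap. Exponential bounds follow from convex concentration \cite{A}, which is available for bounded $m$-dependent sequences by \cite{Sa}. We know of no Hanson--Wright inequality for general dependency graphs. Such bounds are of current interest, since concentration of quadratic forms at the Gaussian rate is the key assumption in recent local laws for sample covariance matrices \cite{MM}.

In this paper, we answer both questions. For bounded differences, we identify the best variance proxy of every graph up to a logarithmic factor. No bound of the form $C(\Delta)p$ exists, even for binary variables. For quadratic forms, we show that the whole cost of dependence is the factor $\Delta+1$, which cannot be reduced.

For quadratic forms, our starting point is the idea of \cite{Y} to split the form into a far part, where the variables act as if they were independent, and a near part, which is estimated crudely by means of a covering of the graph. We apply this splitting to a conditional covariance matrix, with balls around a sparse random set of vertices. This removes the geometric assumption of \cite{Y}. For bounded differences, a loosely similar splitting appears in each martingale increment, with coverings at all scales. The other borrowed ingredients are the exposure of a tree from its leaves \cite{ZLWW}, the closure under common ancestors \cite{FLMS}, nested dissection \cite{Ge}, additive secret sharing \cite{BL}, conditioning on the deviation event \cite{Mar}, and decoupling followed by Gaussian linearization \cite{RV}, \cite{HKZ}.

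The results and examples are stated in Section \ref{mr} and proved in Section \ref{proofs}. Two auxiliary lemmas are proved in the Appendix.

\section{Main results}\label{mr}

We begin with notation. Let $G$ be a graph on $V=\{1,\dots,p\}$ with maximum degree $\Delta$, and put $D=\Delta+1$. Sets $I,J\subseteq V$ are \emph{adjacent} if they intersect or are joined by an edge. We write $G[I]$ for the induced subgraph, $\partial I$ for the set of vertices outside $I$ having a neighbour in $I$, and $\x_I=(X_i)_{i\in I}$. For matrices, $\|A\|$ is the spectral norm, $\langle A,B\rangle=\tr(A^\top B)$, and $\|A\|_F^2=\langle A,A\rangle$. The Hamming distance is denoted by $d_H$, and a measurable function $f$ is \emph{Lipschitz} if $|f(x)-f(y)|\le d_H(x,y)$ for all $x,y$. A random variable $Z$ is \emph{$s$-subgaussian} if $\e e^{\lambda Z}\le e^{\lambda^2s^2/2}$ for all $\lambda\in\bR$. In this case $\e Z=0$, $\e Z^2\le s^2$, and $\p(|Z|\ge t)\le2e^{-t^2/(2s^2)}$.

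\begin{definition}\normalfont
A random vector $\x=(X_i)_{i\in V}$ with entries in standard Borel spaces is \emph{$G$-dependent} if $\x_I$ and $\x_J$ are independent for all non-adjacent $I,J\subseteq V$. The \emph{bounded differences constant} $\sigma(G)$ is the least $s$ such that $f(\x)-\e f(\x)$ is $s$-subgaussian for all $G$-dependent $\x$ and all Lipschitz $f$.
\end{definition}

By induction, the subvectors indexed by pairwise non-adjacent sets are mutually independent. McDiarmid's inequality states that $\sigma(G)\le\sqrt p/2$ when $G$ has no edges.

We also need some graph theory. A \emph{tree decomposition} of $G$ is a tree $\cT$ with bags $B_t\subseteq V$, $t\in\cT$, such that every edge lies in a bag and, for every vertex, the nodes whose bags contain it form a nonempty subtree. Let $w(G)$ be the least possible size of the largest bag, so that $w(G)-1$ is the \emph{treewidth}. Put $w(I)=w(G[I])$, which is nondecreasing in $I$. A \emph{bramble} is a family of nonempty, connected, pairwise adjacent subsets of $V$. Its \emph{order} is the least size of a set meeting all its members. The following duality is due to Seymour and Thomas \cite{ST}.

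\begin{theorem}\label{st}
The largest order of a bramble in $G$ equals $w(G)$.
\end{theorem}

Let $h_k(G)$ be the largest number of disjoint sets $I\subseteq V$ with $w(I)>k$, and let
\[
\tau(G)=\max\Big\{\sum_a w(I_a)^2:\ I_1,I_2,\ldots\subseteq V\text{ are disjoint}\Big\}.
\]
Our first result shows that $\sigma(G)^2$ is essentially $\tau(G)$.

\begin{theorem}\label{bd}
For every graph $G$,
\begin{equation}\label{bd1}
\frac12\sqrt{\tau(G)}\le\sigma(G)\le\frac12\sqrt p+10\sum_{k\in\{1,2,4,\dots\}}k\sqrt{h_k(G)}.
\end{equation}
Consequently,
\begin{equation}\label{bd2}
\sigma(G)\le\Big(\frac12+10\lceil\log_2w(G)\rceil\Big)\sqrt{\tau(G)}\qquad\text{and}\qquad\sigma(G)\le35\sqrt{p\,w(G)}.
\end{equation}
Moreover, there are a $G$-dependent $\x$ and a Lipschitz $f$ such that $f(\x)$ takes the values $0$ and $w(G)$ with probability $1/2$ each.
\end{theorem}

The degrees do not enter these bounds. We do not know whether the logarithm in \eqref{bd2} is needed. It has no effect on the following consequences.

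\begin{corollary}\label{cor}
{\rm(i)} Let $G_p$ be graphs on $p$ vertices, $p\to\infty$. Then
\[
\frac{f_p(\x_p)-\e f_p(\x_p)}p\pto0\quad\text{for all $G_p$-dependent $\x_p$ and Lipschitz $f_p$}
\]
if and only if $w(G_p)=o(p)$.

{\rm(ii)} Suppose $w(I)\le a|I|^\gamma$ for all $I\subseteq V$. Then $\sigma(G)\le C\sqrt p$ if $0<\gamma<1/2$, and $\sigma(G)\le Cp^\gamma$ if $1/2<\gamma\le1$, where $C$ depends only on $a$ and $\gamma$.
\end{corollary}

Our second result shows that the treewidth plays no role for quadratic forms.

\begin{theorem}\label{hw}
Let $\x$ be a $G$-dependent random vector in $\bR^p$ with $1$-subgaussian entries. Then, for all nonzero $A\in\bR^{p\times p}$ and $t>0$,
\begin{equation}\label{hw1}
\p\big(|\x^\top A\,\x-\e\,\x^\top A\,\x|\ge t\big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{D^2\|A\|_F^2},\frac t{D\|A\|}\Big\}\Big),
\end{equation}
where $c>0$ is an absolute constant.
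\end{theorem}

Integrating \eqref{hw1} bounds the variance by $CD^2\|A\|_F^2$. The bound of \cite{Y} is of order $Dp\|A\|^2$, under its covering assumption and bounded fourth moments. Neither variance bound dominates the other, but \eqref{hw1} holds for all graphs and gives exponential tails.

We illustrate the results by three examples. In the second one, we use the inequality
\begin{equation}\label{iso}
w(G)\ge\min\big\{p/4,\ \min\{|\partial I|:p/4\le|I|\le p/2\}\big\}.
\end{equation}
To see it, note that the connected sets with more than $p/2$ vertices form a bramble. If $Z$ meets all of them and $|Z|\le p/4$, then the components of $G[V\setminus Z]$ have at most $p/2$ vertices each. Some union $I$ of these components has $p/4\le|I|\le p/2$, and $\partial I\subseteq Z$.

\begin{example}\normalfont (Independent blocks) Let $G$ consist of $m$ disjoint cliques of size $D$. Then $w(G)=D$ and $\tau(G)=Dp$, so $\sigma(G)$ is of order $\sqrt{Dp}$. Now let $\x$ repeat an independent standard normal variable on each clique, and let $A$ be the projection onto the vectors that are constant on cliques. Then $\|A\|=1$, $\|A\|_F^2=m$, and $\x^\top A\,\x/D$ has the $\chi^2_m$ distribution. Hence neither $D^2$ nor $D$ in \eqref{hw1} can be replaced by a quantity of smaller order.
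\end{example}

\begin{example}\label{lat}\normalfont (1-dependent fields) Let $V=\{1,\dots,L\}^d$, $L\ge2$, with distinct $i,j$ joined when $\|i-j\|_\infty\le1$. By the edge-isoperimetric inequality in the grid \cite{BoL}, $|\partial I|\ge L^{d-1}/(2d)$ when $p/4\le|I|\le p/2$. Thus \eqref{iso} gives $w(G)\ge c_dL^{d-1}$. Together with an upper bound proved in Section \ref{proofs}, this yields
\begin{equation}\label{lat1}
\sigma(G)^2\asymp\begin{cases}p,&d=1,\\ p^{2-2/d},&d\ge3,\end{cases}
\qquad\quad cp\le\sigma(G)^2\le Cp\log p,\quad d=2,
\end{equation}
with constants depending only on $d$. So McDiarmid's inequality fails for $d\ge3$. Whether it holds for $d=2$ without the logarithm is a question that we leave open.

Stationarity does not help. Attach to every cube of $\bZ^d$ an independent copy of the vector from the last assertion of Theorem \ref{bd}, and let $X_i$ list all entries attached to the site $i$. This is a single stationary 1-dependent field having, for every $L$, a Lipschitz function of an $L$-cube with variance at least $c_dL^{2d-2}$.
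\end{example}

\begin{example}\normalfont (Binary variables, bounded degree) The proof of Theorem \ref{bd} uses large alphabets, but the failure of concentration does not depend on them. By \cite{Ga}, there are $\varepsilon>0$ and $r\in\bN$ such that, for infinitely many $p$, some linear code $\cC\subseteq\bF_2^p$ has dimension and minimum distance at least $\varepsilon p$ and is defined by parity checks of size at most $r$, each coordinate being in at most $r$ checks. Join two coordinates if they share a check. Add the edges of a bounded degree expander in which any two sets of at least $\varepsilon p$ vertices are adjacent (see \cite{HLW}). The resulting graph $G$ has $\Delta=O(1)$.

Since $|\cC^\perp|\le2^{(1-\varepsilon)p}$, a volume count gives a point $v$ with $d_H(v,\cC^\perp)\ge\delta p$, where $\delta=\delta(\varepsilon)>0$. Let $\x$ be uniform on the subspace $\cL=\cC^\perp\cup(v+\cC^\perp)$, so that $\e(-1)^{\langle y,\x\rangle}=\mathrm I(y\in\cL^\perp)$ and $\cL^\perp\subseteq\cC$. Take non-adjacent $I,J$ with, say, $|J|<\varepsilon p$, and vectors $y_I,y_J$ supported on them. No check meets both sets. Hence $y_I+y_J\in\cC$ implies $y_J\in\cC$, that is, $y_J=0$. It follows that $y_I+y_J\in\cL^\perp$ if and only if $y_I,y_J\in\cL^\perp$. The characters factorize, and $\x$ is $G$-dependent.

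The Lipschitz function $d_H(\x,\cC^\perp)$ is zero with probability $1/2$ and at least $\delta p$ otherwise. After the entries are coded by $\pm1$, the Euclidean distance to the convex hull of $\cC^\perp$ is zero with probability $1/2$ and at least $2\delta\sqrt p$ otherwise. So Talagrand's convex concentration \cite{T} fails too, and Theorem \ref{hw}, which does apply to this vector, cannot be deduced from \cite{A}.
\end{example}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{bd}.]
We start with the lower bounds. By Theorem \ref{st}, there is a bramble $\mathcal B$ of order $w=w(G)$. Let $\eta$ be uniform on $\bF_2$. Given $\eta$, choose independently for each $B\in\mathcal B$ a vector $(Y_{B,i})_{i\in B}$ uniformly among the vectors in $\bF_2^B$ with sum $\eta$. Set $X_i=(Y_{B,i}:B\ni i)$.

Let us check that $\x$ is $G$-dependent. Take non-adjacent $I,J$. A member of $\mathcal B$ contained in $I\cup J$ is connected, so it lies in $I$ or in $J$. Both cases cannot occur, because any two members are adjacent. Assume that no member lies in $J$. Then each $B$ meeting $J$ has a vertex outside $I\cup J$. Given $\eta$, the bits $Y_{B,i}$, $i\in B\cap(I\cup J)$, of such a $B$ are therefore independent and uniform. Hence $\x_J$ is uniform given $(\eta,\x_I)$, as required.

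Let $\Omega_b$ be the set of configurations in which all the sums equal $b$. A point of $\Omega_0$ and a point of $\Omega_1$ differ at some vertex of each $B\in\mathcal B$, and so at $w$ or more vertices. Thus the Lipschitz function $f=\min\{d_H(\cdot,\Omega_0),w\}$ equals $0$ on $\Omega_0$ and $w$ on $\Omega_1$. This proves the last assertion of the theorem.

Given disjoint sets $I_a$, perform this construction independently in each $G[I_a]$ and make the remaining entries constant. The whole vector is $G$-dependent. The sum of the corresponding functions is Lipschitz and has variance $\sum_aw(I_a)^2/4$. The lower bound in \eqref{bd1} follows.

For the upper bound, we split martingale increments into near and far parts.

\begin{lemma}\label{nf}
Let $V=N_1\cup\dots\cup N_r$ be a partition and $U_a=N_1\cup\dots\cup N_a$. Suppose that sets $W_a$ satisfy
\begin{equation}\label{adm}
N_a\subseteq W_a\subseteq U_a,\qquad\partial W_a\cap U_a=\varnothing.
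\end{equation}
Then $\sigma(G)^2\le\sum_as_a^2$, where for each $a$ one may take $s_a=|N_a|+|\partial W_a|$ or, if $W_a=N_a$, $s_a=\sigma(G[N_a])+|\partial W_a|$.
\end{lemma}

\begin{proof}
Let $\x$ be $G$-dependent and $f$ Lipschitz. Write $\e_a$ for the conditional expectation given $\x_{U_a}$, with $\e_0=\e$. It suffices to show that $Z_a=\e_af(\x)-\e_{a-1}f(\x)$ is $s_a$-subgaussian given $\x_{U_{a-1}}$.

Fix $a$ and put $W=W_a$, $O=V\setminus(W\cup\partial W)$, and $U=U_a\setminus W$. By \eqref{adm}, $U\subseteq O$. Also, $\x_W$ is independent of $\x_O$. Therefore, for any bounded function $\tilde f$ of the coordinates in $W\cup O$,
\begin{equation}\label{far}
\e_a\tilde f(\x_W,\x_O)=g(\x_W,\x_U),\qquad g(y,u)=\e[\tilde f(y,\x_O)\,|\,\x_U=u].
\end{equation}

First, let $\tilde f$ be obtained from $f$ by fixing the coordinates in $N_a\cup\partial W$ at arbitrary values. Then $g$ does not depend on the coordinates in $N_a$, so $\e_a\tilde f=\e_{a-1}\tilde f$. Hence $Z_a=\zeta-\e_{a-1}\zeta$, where $\zeta=\e_a(f-\tilde f)$ and $|\zeta|\le|N_a|+|\partial W|$. Hoeffding's lemma gives the first choice of $s_a$.

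Now let $W=N_a$, so that $U=U_{a-1}$, and fix only the coordinates in $\partial W$. Then
\[
Z_a=(g-\e_{a-1}g)+(\zeta-\e_{a-1}\zeta),\qquad|\zeta|\le|\partial W|.
\]
The function $g(\cdot,u)$ in \eqref{far} is Lipschitz, while $\x_W$ is $G[W]$-dependent and independent of $\x_U$. Given $\x_U$, the two terms are thus $\sigma(G[W])$-subgaussian and $|\partial W|$-subgaussian. By H\"older's inequality, these constants add.
\end{proof}

The next lemma provides a suitable covering at one scale. It is proved in the Appendix.

\begin{lemma}\label{dec}
Let $k\in\bN$ and $k<w(G)\le2k$. There are a partition of $V$ into $r\le6h_k(G)$ possibly empty sets $N_a$ and sets $W_a$ satisfying \eqref{adm} such that each index $a$ is of one of two types:

{\rm(a)} $W_a=N_a$, $w(N_a)\le k$, and $|\partial W_a|\le4k$;

{\rm(b)} $|N_a|+|\partial W_a|\le4k$.
\end{lemma}

We prove the upper bound in \eqref{bd1} by induction on $w(G)$. If $w(G)\le1$, the graph has no edges and McDiarmid's inequality applies. Otherwise, let $k$ be the power of two with $k<w(G)\le2k$. Lemmas \ref{nf} and \ref{dec} and Minkowski's inequality give
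\[
\sigma(G)\le\Big(\sum_{a\text{ of type (a)}}\sigma(G[N_a])^2\Big)^{1/2}+4k\sqrt{6h_k(G)}.
\]
For $a$ of type (a), the induction hypothesis applies to $G[N_a]$, and $h_l(G[N_a])=0$ for $l\ge k$. Moreover, $\sum_a|N_a|\le p$ and $\sum_ah_l(G[N_a])\le h_l(G)$. By Minkowski's inequality again, the first term on the right is at most
\[
\frac12\sqrt p+10\sum_{l\in\{1,2,4,\dots\},\ l<k}l\sqrt{h_l(G)}.
\]
As $4\sqrt6<10$, the induction is complete.

The sum in \eqref{bd1} has $\lceil\log_2w(G)\rceil$ nonzero terms, namely those with $k<w(G)$. The first bound in \eqref{bd2} follows from $p\le\tau(G)$ and $k^2h_k(G)\le\tau(G)$. The second follows from $h_k(G)\le p/k$ by summing a geometric series.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}.]
In (i), sufficiency follows from the second bound in \eqref{bd2}, and necessity from the last assertion of Theorem \ref{bd}. In (ii), $h_k(G)\le p(a/k)^{1/\gamma}$, and $h_k(G)=0$ for $k\ge ap^\gamma$. It remains to sum the geometric series in \eqref{bd1}.
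\end{proof}

\begin{proof}[Proof of \eqref{lat1}.]
The lower bounds follow from $\tau(G)\ge\max\{p,w(G)^2\}$. Since $\sigma$ does not increase on passing to an induced subgraph, we may assume that $L=2^J-1$. Call $V$ the cube of level $J$. Deleting the $d$ central hyperplanes from a cube of level $j$ leaves $2^d$ pairwise non-adjacent cubes of side $2^{j-1}-1$, which we call cubes of level $j-1$.

List the cubes of levels $1,\dots,J$ in order of increasing level as $W_1,W_2,\ldots$, and let $N_a$ be the union of the central hyperplanes of $W_a$. These sets partition $V$. Condition \eqref{adm} holds because distinct cubes of the same level are non-adjacent. At level $j$ there are $2^{(J-j)d}$ cubes, each with $|N_a|+|\partial W_a|\le C_d2^{j(d-1)}$. Lemma \ref{nf} gives
\[
\sigma(G)^2\le C_d^2\,2^{Jd}\sum_{j=1}^J2^{j(d-2)},
\]
which implies the upper bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hw}.]
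Below, $C$ denotes absolute constants. The graph has a proper colouring with $D$ colours, and the entries of each colour are independent. By H\"older's inequality,
\begin{equation}\label{sg}
\e e^{\langle u,\x\rangle}\le e^{D\|u\|^2/2},\qquad u\in\bR^p.
\end{equation}
In particular, $\Sigma=\e\,\x\x^\top$ satisfies $\|\Sigma\|\le D$ and $\Sigma_{ii}\le1$. We will use the following standard lemma, whose proof is recalled in the Appendix.

\begin{lemma}\label{lin}
If $\e e^{\langle u,\y\rangle}\le e^{v\|u\|^2/2}$ for all $u$ and $v\|B\|^2\le1/4$, then $\log\e e^{\|B\y\|^2}\le2v\|B\|_F^2$.
\end{lemma}

Let $\mathcal E$ be an event of probability $e^{-H}>0$ and let $\e_*$ be the conditional expectation given $\mathcal E$. By Jensen's inequality,
\begin{equation}\label{ent}
\e_*Z\le H+\log\e e^Z
\end{equation}
for every integrable $Z$. Put $\Gamma=\e_*\x\x^\top$. We will show that
\begin{equation}\label{goal}
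\Gamma-\Sigma=M+\Gamma_1,\qquad\|M\|_F^2\le CD^2H,\qquad\tr\,\Gamma_1\le8DH,
\end{equation}
where $\Gamma_1$ is positive semidefinite. This is enough. Indeed, if $\mathcal E=\{\x^\top A\,\x-\e\,\x^\top A\,\x\ge t\}$ has positive probability, then
\[
t\le\langle A,\Gamma-\Sigma\rangle\le CD\sqrt H\,\|A\|_F+8DH\|A\|.
\]
So $H$ is at least a constant multiple of the minimum in \eqref{hw1}. The same argument applies to $-A$.

\emph{Step 1: removing large eigenvalues and large rows.} For an orthogonal projection $P$, Lemma \ref{lin} with $B=P/(2\sqrt D)$, together with \eqref{sg} and \eqref{ent}, gives
\begin{equation}\label{proj}
\tr(P\Gamma)\le4DH+2D\,\tr P.
\end{equation}
Let $P$ be the spectral projection of $\Gamma$ for the eigenvalues exceeding $4D$, and set
\[
\Gamma_1=P\Gamma,\qquad\Gamma_0=\Gamma-\Gamma_1,\qquad M=\Gamma_0-\Sigma.
\]
Since $2D\,\tr P\le\tr(\Gamma_1)/2$, we get $\tr\,\Gamma_1\le8DH$. Both $\Gamma_0$ and $\Sigma$ are positive semidefinite with norms at most $4D$, so $\|M\|\le4D$. It remains to estimate $\|M\|_F$.

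Let $J=\{i:\Gamma_{ii}>4\}$. The entries of one colour satisfy \eqref{sg}, and hence \eqref{proj}, with $D$ replaced by $1$. Taking for $P$ the projection onto the coordinates of that colour in $J$, we see that the corresponding $\Gamma_{ii}$ sum to at most $8H$. Thus $\sum_{i\in J}\Gamma_{ii}\le8DH$. Next,
\[
\sum_jM_{ij}^2\le2(\Gamma_0^2)_{ii}+2(\Sigma^2)_{ii}\le8D\Gamma_{ii}+2D.
\]
The right side is at most $34D$ for $i\notin J$ and at most $9D\Gamma_{ii}$ for $i\in J$. Therefore the rows and columns indexed by $J$ contribute at most $144D^2H$ to $\|M\|_F^2$.

Call an ordered pair $(i,j)$ \emph{near} if $i,j$ are equal or neighbours, and \emph{far} otherwise. Replace the rows and columns of $M$ indexed by $J$ with zeros, and write the result as $N+F$, where $N$ is supported on near pairs and $F$ on far pairs. For $i,j\notin J$, we have $|M_{ij}|\le\sqrt{\Gamma_{ii}\Gamma_{jj}}+1\le5$. Each row and column of $N$ has at most $D$ nonzero entries. Denoting the rows of $F$ by $F_i$, we obtain
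\begin{equation}\label{flat}
|N_{ij}|\le5,\qquad\|N\|\le5D,\qquad\|F\|\le9D,\qquad\|F_i\|^2\le34D,
\end{equation}
and
\begin{equation}\label{split}
\|M\|_F^2\le\|N\|_F^2+\|F\|_F^2+144D^2H.
\end{equation}

\emph{Step 2: the near part.} The two balls of radius one around a near pair contain at most $2D$ vertices, and each vertex is in at most $2D$ near pairs. Hence a near pair is adjacent to at most $4D^2$ near pairs, itself included. By greedy colouring, the near pairs split into at most $4D^2$ classes, within each of which the variables $\xi_{ij}=X_iX_j-\Sigma_{ij}$ are independent.

By Lemma \ref{lin}, $\e e^{X_i^2/4}\le e^{1/2}$, and so $\e e^{|X_iX_j|/4}\le e^{1/2}$. Thus $\log\e e^{s\xi_{ij}}\le C_0s^2$ for $|s|\le c_0$, with absolute constants $c_0,C_0>0$. Let $\varepsilon=\min\{c_0/5,1/(2C_0)\}$. Apply \eqref{ent} to the sum of $\varepsilon N_{ij}\xi_{ij}$ over each class and add the resulting inequalities. This gives
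\[
\langle N,\Gamma-\Sigma\rangle\le\frac{4D^2H}\varepsilon+\frac12\|N\|_F^2.
\]
On the other hand, $\|N\|_F^2=\langle N,M\rangle=\langle N,\Gamma-\Sigma\rangle-\langle N,\Gamma_1\rangle$ and $|\langle N,\Gamma_1\rangle|\le\|N\|\tr\,\Gamma_1\le40D^2H$. Therefore
\begin{equation}\label{near}
\|N\|_F^2\le CD^2H.
\end{equation}

\emph{Step 3: the far part.} Let $R$ contain each vertex independently with probability $q=1/(2D)$. Write $\e_R$ for the average over $R$, and put
\[
S=\{i\in R\setminus J:\ i\text{ has no neighbour in }R\},\qquad T=V\setminus(R\cup\partial R\cup J).
\]
The set $S$ spans no edge and is not adjacent to $T$. With $\Pi_S,\Pi_T$ being the coordinate projections, define
\[
Y=\Pi_SF\Pi_T=\Pi_SM\Pi_T.
\]
For a far pair with $i,j\notin J$, the event $\{i\in S,j\in T\}$ requires only that $R$ contains $i$ and misses fewer than $2D$ specified other vertices. Its probability is at least $q(1-q)^{2D}\ge q/4$. So
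\begin{equation}\label{y2}
\e_R\|Y\|_F^2\ge\frac q4\|F\|_F^2.
\end{equation}
The singular values of $Y$ do not exceed those of $\Pi_RF$. By \eqref{flat},
\begin{align}
\e_R\,\tr\big((YY^\top)^2\big)&\le\e_R\sum_{i,k\in R}\langle F_i,F_k\rangle^2\le q\sum_i\|F_i\|^4+q^2\|FF^\top\|_F^2\nonumber\\
&\le(34qD+81q^2D^2)\|F\|_F^2\le75qD\|F\|_F^2.\label{y4}
\end{align}
Let $Y_0$ be the part of the singular value decomposition of $Y$ with singular values at most $\sqrt{600D}$. By \eqref{y4}, the remaining singular values contribute at most $q\|F\|_F^2/8$ to $\e_R\|Y\|_F^2$. In view of \eqref{y2},
\begin{equation}\label{y0}
\e_R\|Y_0\|_F^2\ge\frac q8\|F\|_F^2=\frac{\|F\|_F^2}{16D}.
\end{equation}

Now fix $R$. We have $Y_0=\Pi_SY_0\Pi_T$ and $\Pi_S\Sigma\Pi_T=0$. Hence
\begin{equation}\label{id}
\|Y_0\|_F^2=\langle Y_0,Y\rangle=\langle Y_0,M\rangle=\e_*\x^\top Y_0\x-\langle Y_0,\Gamma_1\rangle.
\end{equation}
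The entries of $\x_S$ are independent of each other and of $\x_T$, while $Y_0\x$ is a function of $\x_T$. Let $\lambda=1/(40D)$, so that $D\lambda^2\|Y_0\|^2/2\le1/4$. Conditioning on $\x_T$ and then using \eqref{sg} and Lemma \ref{lin}, we get
\[
\log\e e^{\lambda\x^\top Y_0\x}\le\log\e e^{\lambda^2\|Y_0\x\|^2/2}\le\lambda^2D\|Y_0\|_F^2.
\]
By \eqref{ent},
\[
\e_*\x^\top Y_0\x\le40DH+\|Y_0\|_F^2/40.
\]
For the last term in \eqref{id}, the Cauchy--Schwarz inequality gives
\[
|\langle Y_0,\Gamma_1\rangle|=\big|\tr(Y_0^\top\Pi_S\Gamma_1^{1/2}\Gamma_1^{1/2})\big|\le\|Y_0\|\sqrt{\tr(\Pi_S\Gamma_1)\,\tr\,\Gamma_1}.
\]
Since $\e_R\tr(\Pi_S\Gamma_1)\le q\,\tr\,\Gamma_1$, its average over $R$ is at most $\sqrt{600Dq}\,\tr\,\Gamma_1\le140DH$. Averaging \eqref{id}, we arrive at
\[
\frac{39}{40}\,\e_R\|Y_0\|_F^2\le180DH.
\]
Then \eqref{y0} yields $\|F\|_F^2\le CD^2H$. Together with \eqref{split} and \eqref{near}, this proves \eqref{goal} and the theorem.
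\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{dec}.]
Put $h=h_k(G)\ge1$. Take a rooted tree decomposition $\cT$ with bags of size at most $2k$. By repeating bags, we may assume that each node has at most two children. Let $\cT_t$ be the subtree rooted at $t$ and $V_t$ the union of its bags.

Start with $Z=\varnothing$ and visit the nodes, children before parents. If $w(V_t\setminus Z)>k$ when $t$ is visited, mark $t$ and add $V_t$ to $Z$. The sets $V_t\setminus Z$ arising at the marked nodes are disjoint, so at most $h$ nodes are marked. Let $\cM$ consist of the marked nodes, their pairwise lowest common ancestors, and the root. Then $|\cM|\le2h$ and $\cM$ is closed under taking lowest common ancestors. Let $S$ be the union of the bags $B_t$, $t\in\cM$.

The forest $\cT\setminus\cM$ has at most $4h$ components $\cT^a$, because the top node of each is a child of a node in $\cM$. Each component has at most two neighbours in $\cM$, one above it and one below it. Indeed, two neighbours below would have their lowest common ancestor in $\cT^a$.

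Let $N_a$ consist of the vertices outside $S$ that occur in the bags of $\cT^a$. Such a vertex occurs in no bag outside $\cT^a$. Thus the sets $N_a$ partition $V\setminus S$ and are pairwise non-adjacent. A vertex of $\partial N_a$ belongs to $S$ and occurs in $\cT^a$, so it lies in the bag of a neighbour of $\cT^a$ in $\cM$. This gives $|\partial N_a|\le4k$.

Let $t$ be the top node of $\cT^a$. A node $s$ marked before the visit to $t$ is neither in $\cT^a$ nor an ancestor of $t$. Hence $\cT_s\cap\cT^a=\varnothing$ and $V_s\cap N_a=\varnothing$. So $N_a\subseteq V_t\setminus Z$ at the time of this visit. As $t$ was not marked, $w(N_a)\le k$. We list the sets $N_a$ first, with $W_a=N_a$. They satisfy \eqref{adm} and are of type (a).

It remains to partition $S$. For $v\in S$, the nodes of $\cM$ whose bags contain $v$ are closed under taking lowest common ancestors, so there is a unique highest one. For $t\in\cM$, let $N^t$ be the set of those $v$ for which it is $t$. Then $N^t\subseteq B_t$ and $|N^t|\le2k$. We list these at most $2h$ sets next, descendants before ancestors.

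For the root, take $W^t=V$. For any other $t\in\cM$, let $t^+$ be its nearest proper ancestor in $\cM$, let $t'$ be the child of $t^+$ on the path to $t$, and take $W^t=V_{t'}\setminus B_{t^+}$. Then $N^t\subseteq W^t$. The vertices of $W^t$ occur only in $\cT_{t'}$, whence $\partial W^t\subseteq B_{t^+}$. The vertices of $B_{t^+}$ are listed at $t^+$ or at its ancestors, that is, after $N^t$. Finally, every node $s\in\cM\cap\cT_{t'}$ lies in $\cT_t$, since otherwise the lowest common ancestor of $s$ and $t$ would be a node of $\cM$ strictly between $t$ and $t^+$. So all vertices of $W^t$ are listed no later than $N^t$. Thus \eqref{adm} holds and $|N^t|+|\partial W^t|\le4k$, which is type (b). The total number of sets is at most $6h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}.]
Let $\mathbf g$ be a standard normal vector independent of $\y$, and let $s_j$ be the singular values of $B$. Then
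\[
\e e^{\|B\y\|^2}=\e e^{\sqrt2\langle B^\top\mathbf g,\y\rangle}\le\e e^{v\|B^\top\mathbf g\|^2}=\prod_j(1-2vs_j^2)^{-1/2}\le e^{2v\|B\|_F^2},
\]
because $(1-u)^{-1/2}\le e^u$ for $0\le u\le1/2$.
\end{proof}

\end{document}
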